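\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\SB}{\mathbb B}
\newcommand{\SW}{\mathbb W}
\newcommand{\SN}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\Aaq}{\mathcal A^\alpha_q}
\newcommand{\Gaq}{\mathscr G^\alpha_q}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Dt}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\nm}[1]{\|#1\|_{\alpha,q}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A short proof of the optimal embeddings]{A Short Proof of the Optimal
Embeddings for Approximation Spaces}
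\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garrig\'os, Hern\'andez and de
Natividade which places the approximation space $\Aaq$ of an unconditional
basis between two weighted Lorentz spaces, including all its optimality
assertions. The embeddings follow from two pointwise inequalities by a change
of variables, and their optimality from a test on indicator sums. The test
singles out a third democracy function, which determines exactly which Lorentz
spaces embed into $\Aaq$.
\end{abstract}

\subjclass[2020]{41A17, 41A65, 46B15}
\keywords{Non-linear approximation, greedy algorithm, democracy functions,
discrete Lorentz spaces.}

\maketitle

\section{Introduction}

Let $\cB=\{e_j\}_{j=1}^\infty$ be a normalized {\bf unconditional} basis of a
quasi-Banach space $(\SB,\|\cdot\|)$. The {\bf approximation spaces} $\Aaq$ and
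the {\bf greedy classes} $\Gaq$ classify the vectors of $\SB$ by the decay of
their best and greedy $N$-term errors (see section \ref{secSetting} for the
definitions). One would like to recognize their elements from the size of the
coefficients alone.

For an orthonormal basis, $\Aaq$ is the Lorentz space $\ell^{\tau,q}$ with
$\frac1\tau=\al+\frac12$ \cite{St,DT}. Write $1_\Ga=\sum_{j\in\Ga}e_j$. The same
identity holds with $\frac1p$ in place of $\frac12$ whenever
$\|1_\Ga\|\approx|\Ga|^{1/p}$ \cite{GH,KP}, and two different power bounds for
$\|1_\Ga\|$ lead to two inclusions \cite{GN}. The general result is expressed
through the {\bf left} and {\bf right democracy functions}
\[
h_\ell(N)=\inf_{|\Ga|=N}\|1_\Ga\|,\qquad h_r(N)=\sup_{|\Ga|=N}\|1_\Ga\| .
\]
We state it with its optimality assertions written out. Here $\SW_+\subset\SW$
are the usual classes of weights (section \ref{subWeights}), and $\rho\in(0,1]$
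is such that $\SB$ has an equivalent $\rho$-norm. The basis has
{\bf Property (H)} if there are sets $\Ga_n$ with $|\Ga_n|=2^n$, $n\ge1$, such
that $\|1_\Dt\|\gtrsim h_r(2^{n-1})$ for all $\Dt\subset\Ga_n$ with
$|\Dt|=2^{n-1}$.

\begin{theorem}\label{main}
{\rm (\cite[Th 1.4 and Cor 3.5, 3.9, 4.4, 6.4]{GHN}).}
Let $\al>0$ and $0<q\le\infty$. Then
\begin{equation}\label{embeddings}
\ell^q_{k^\al h_r(k)}\emb\Gaq\emb\Aaq\emb\ell^q_{k^\al h_\ell(k)},
\end{equation}
the last embedding under the assumption that $h_\ell$ is doubling. The weights
are optimal in the following sense, where $\om(k)=k^\al\eta(k)$.
\begin{enumerate}
\item[(i)] If $\om\in\SW_+$, then $\ell^q_\om\emb\Gaq$ if and only if
$\eta\gtrsim h_r$.
\item[(ii)] If $\om\in\SW_+$ and $\ell^q_\om\emb\Aaq$, then $\eta\gtrsim1$.
Moreover,
\begin{enumerate}
\item[(a)] $\eta\gtrsim h_r$ if $\eta\in\SW_+$;
\item[(b)] $\eta(k)\gtrsim h_r(k)/(\log(k+1))^{1/\rho}$ if $\eta$ is
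non-decreasing;
\item[(c)] $\eta\gtrsim h_r$ if $\cB$ has Property (H).
\end{enumerate}
\item[(iii)] If $\om\in\SW$ and $\Aaq\emb\ell^q_\om$, then
$\eta\lesssim h_\ell$.
\end{enumerate}
\end{theorem}

In \cite{GHN} the lower embedding is proved by cutting the greedy expansion
into blocks and passing to equivalent dyadic quasi-norms. The term $\|x\|$ and
the case $q=\infty$ are handled by a separate argument. The upper embedding
rests on the representation and reiteration theorems for approximation spaces
\cite{Pie,DP} and on the interpolation of weighted Lorentz spaces. Optimality
is drawn from three lists of equivalent conditions and from a computation of
the democracy functions of $\Aaq$. More recently, Berasategui, Bern\'a and
Garc\'ia \cite{BBG} extended the embeddings to wider classes of bases and
weights, and their Lemma 3.2 replaces interpolation by a counting argument.
That lemma, combined with the remaining parts of \cite{GHN}, is the simplest
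earlier proof that we know.

Our aim is to simplify this further, by means of two observations. The first
is that the number of terms should be treated as a {\bf real variable} $t>0$.
All four spaces in \eqref{embeddings} are then described by one functional,
the norm of $t^\al f(t)$ in $L^q(dt/t)$, which is homogeneous under dilations.
The embeddings result from applying it to the chain
\begin{equation}\label{chain}
h_\ell(t)\,c^*(2t)\;\le\;\sigma(t)\;\le\;\ga(t)\;\le\;
\Big(\sum_{j=0}^\infty\big[h_r(2^jt)\,c^*(2^jt)\big]^\mu\Big)^{1/\mu}.
\end{equation}
Here $c^*$ is the decreasing rearrangement of the coefficients, $\sigma$ and
$\ga$ are the two errors, and $\mu=\min\{\rho,q\}$. For integer $t$, the first
inequality is essentially the counting argument of \cite{BBG}, and the last is
the block estimate of \cite[Th 3.1]{GHN}. Estimates of both kinds were used
earlier for Haar systems; see \cite{KT}. Having them for all $t>0$ removes the
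dyadic quasi-norms, the splitting into even and odd indices, and the special
treatment of $\|x\|$ and of $q=\infty$.

The second observation is that all the assertions in (ii) are consequences of
a single inequality, $\eta\gtrsim h_m$, where
\begin{equation}\label{hm}
h_m(N)=\sup_{|\Ga|=2N-1}\;\min_{\Dt\subset\Ga,\;|\Dt|=N}\|1_\Dt\|
\end{equation}
is what we call the {\bf middle democracy function}. Clearly
$h_\ell\le h_m\le h_r$. This inequality takes one line to prove, and the same
line gives (i). With a little more work it turns out to be sufficient as well,
which closes the logarithmic gap in (ii). We have not found this last fact in
the literature.

\begin{theorem}\label{sharp}
Let $\al>0$ and $0<q\le\infty$. Then $\ell^q_{k^\al h_m(k)}\emb\Aaq$. For
$\om\in\SW_+$, the embedding $\ell^q_\om\emb\Aaq$ holds if and only if
$\om(k)\gtrsim k^\al h_m(k)$.
\end{theorem}

Section \ref{secSetting} fixes the notation. Theorem \ref{main} is proved in
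sections \ref{secRight} and \ref{secLeft}, and the only outside result used is
the Aoki--Rolewicz renorming theorem. Section \ref{secMiddle}, which is not
needed for that proof, contains Theorem \ref{sharp} and two applications.

\section{General Setting}\label{secSetting}

Throughout, $\al>0$ and $q\in(0,\infty]$ are fixed, and sums and integrals of
$q$-th powers are replaced by suprema when $q=\infty$. Implied constants may
depend on the basis, the weights, $\al$ and $q$. The symbol $X\emb Y$ stands for
$\|x\|_Y\lesssim\|x\|_X$, $x\in X$.

\subsection{Bases}

By the Aoki--Rolewicz theorem \cite[Lemma 3.10.1]{BL}, $\SB$ has an equivalent
quasi-norm such that
\begin{equation}\label{rho}
\|x+y\|^\rho\le\|x\|^\rho+\|y\|^\rho
\end{equation}
for some $\rho\in(0,1]$. The inequality then holds also with the exponent
$\mu=\min\{\rho,q\}$, and it extends to convergent series. By unconditionality
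we may pass further to the equivalent quasi-norm
$\sup_{|\lambda_j|\le1}\|\sum_j\lambda_jc_je_j\|$. This preserves \eqref{rho}
and gives the {\bf lattice property}: decreasing the moduli of the coefficients
does not increase the quasi-norm.

These renormings affect our statements only through the constants. They leave
$\|e_j\|\approx1$, which is all the normalization we need. By the lattice
property, $h_\ell$ and $h_r$ are non-decreasing.

\subsection{Approximation Spaces and Greedy Classes}

Let $x=\sum_jc_je_j\in\SB$. A {\bf greedy ordering} of $x$ is an injection
$\pi:\SN\to\SN$ whose range contains the support of $x$ and for which
$c^*_k=|c_{\pi(k)}|$ is non-increasing. For real $t>0$ we define the best and
the greedy errors with \emph{fewer than $t$ terms},
\[
\sigma(x,t)=\inf_{|\La|<t}\Big\|\sum_{j\notin\La}c_je_j\Big\|,\qquad
\ga(x,t)=\sup_\pi\Big\|\sum_{k\ge t}c_{\pi(k)}e_{\pi(k)}\Big\| ,
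\]
and we omit $x$ when it is understood. Both are non-increasing in $t$ and
constant on each interval $(k-1,k]$, and $\sigma\le\ga\le\|x\|$, with equality
on $(0,1]$. By the lattice property, allowing arbitrary coefficients on $\La$
does not lower the infimum. Thus the customary $N$-term errors are
$\sigma_N(x)=\sigma(x,N+1)$ and $\ga_N(x)=\ga(x,N+1)$. The space $\Aaq$ consists
of the $x\in\SB$ with
\[
\|x\|_{\Aaq}=\|x\|+\Big(\sum_{N=1}^\infty\big(N^\al\sigma_N(x)\big)^q\,
\tfrac1N\Big)^{1/q}<\infty,
\]
and $\Gaq$ is defined likewise with $\ga_N$. In particular $\Gaq\emb\Aaq$.

\subsection{Weighted Lorentz Spaces}\label{subWeights}

For any positive sequence $\om$, let $\ell^q_\om$ be the set of $x\in\SB$ with
\[
\|x\|_{\ell^q_\om}=\Big(\sum_{k=1}^\infty\big(\om(k)c^*_k\big)^q\,
\tfrac1k\Big)^{1/q}<\infty .
\]
Evidently $\om_1\gtrsim\om_2$ implies $\ell^q_{\om_1}\emb\ell^q_{\om_2}$.

We write $\om\in\SW$ if $\om$ is non-decreasing, unbounded and {\bf doubling},
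that is, $\om(2k)\lesssim\om(k)$. We write $\om\in\SW_+$ if, in addition,
$\om(k)\le\kappa^{-\varepsilon}\om(\kappa k)$ for all $k$, with some integer
$\kappa>1$ and some $\varepsilon>0$. (This is the condition $i_\om>0$ of
\cite{GHN}.) Iterating it as long as the argument does not exceed $N$, we get
\begin{equation}\label{power}
\om(k)\le(\kappa k/N)^\varepsilon\,\om(N),\qquad 1\le k\le N .
\end{equation}
If $|\Ga|=N$, then $\|1_\Ga\|_{\ell^q_\om}=(\sum_{k\le N}\om(k)^q/k)^{1/q}$, and
so
\begin{equation}\label{indicator}
\|1_\Ga\|_{\ell^q_\om}\gtrsim\om(N)\quad(\om\in\SW),\qquad
\|1_\Ga\|_{\ell^q_\om}\lesssim\om(N)\quad(\om\in\SW_+).
\end{equation}
For the first bound keep only the terms with $k\ge N/2$, and for the second use
\eqref{power}.

\subsection{A Common Quasi-Norm}

For measurable $f\ge0$ on $(0,\infty)$ set
\[
\nm{f}=\Big(\int_0^\infty\big(t^\al f(t)\big)^q\,\frac{dt}{t}\Big)^{1/q},
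\qquad\text{so that}\qquad
\nm{f(\lambda\,\cdot)}=\lambda^{-\al}\nm{f}\quad(\lambda>0).
\]
We regard every sequence as a step function: $c^*(t)=c^*_{\lceil t\rceil}$,
$h_r(t)=h_r(\lceil t\rceil)$, and so on. Since
$\int_{k-1}^kt^{\al q-1}dt\approx k^{\al q-1}$ for $k\ge1$, a termwise
comparison gives
\begin{equation}\label{dictionary}
\|x\|_{\Aaq}\approx\nm{\sigma},\qquad \|x\|_{\Gaq}\approx\nm{\ga},\qquad
\|x\|_{\ell^q_{k^\al\eta(k)}}\approx\nm{\eta\,c^*}
\end{equation}
for every positive sequence $\eta$. The term $\|x\|$ corresponds to the
interval $(0,1]$.

Finally, we record the classical dilation proof of Hardy's inequality. For
$\lambda>1$, the triangle inequality in $L^{q/\mu}(dt/t)$ yields
\begin{equation}\label{hardy}
f(t)^\mu\le\sum_{j=0}^\infty g(\lambda^jt)^\mu\quad\text{for all }t>0
\qquad\Longrightarrow\qquad
\nm{f}^\mu\le\sum_{j=0}^\infty\lambda^{-j\al\mu}\,\nm{g}^\mu .
\end{equation}

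\section{Right Democracy and the Lower Embedding}\label{secRight}

\begin{theorem}\label{ThRight}
Every $x\in\SB$ satisfies $\nm{\ga}\le(1-2^{-\al\mu})^{-1/\mu}\nm{h_r\,c^*}$.
Hence $\ell^q_{k^\al h_r(k)}\emb\Gaq$.
\end{theorem}

\begin{proof}
For $s>0$, the interval $[s,2s)$ contains at most $\lceil s\rceil$ integers $k$,
and $c^*_k\le c^*(s)$ for each of them. By the lattice property,
\[
\Big\|\sum_{s\le k<2s}c_{\pi(k)}e_{\pi(k)}\Big\|\le h_r(s)\,c^*(s)
\]
for every greedy ordering $\pi$. Adding the $\mu$-th powers for
$s=t,2t,4t,\dots$ gives the last inequality in \eqref{chain}. Now apply
\eqref{hardy} and \eqref{dictionary}.
\end{proof}

We turn to optimality. As in \cite{GHN}, we test on indicator sums.

\begin{proposition}\label{PropTest}
Let $\om(k)=k^\al\eta(k)$ belong to $\SW_+$. If $\ell^q_\om\emb\Aaq$, then
$\eta\gtrsim h_m$. If $\ell^q_\om\emb\Gaq$, then $\eta\gtrsim h_r$.
\end{proposition}

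\begin{proof}
Let $|\Ga|=2N-1$. The numbers $\sigma(1_\Ga,N)$ and $\ga(1_\Ga,N)$ are the
minimum and the maximum of $\|1_\Dt\|$ over the $N$-element subsets $\Dt$ of
$\Ga$. Their suprema over $\Ga$ are therefore $h_m(N)$ and $h_r(N)$. Since
$\sigma(1_\Ga,t)\ge\sigma(1_\Ga,N)$ for $t\le N$, the first hypothesis, together
with \eqref{dictionary} and \eqref{indicator}, gives
\[
N^\al\sigma(1_\Ga,N)\lesssim\|1_\Ga\|_{\Aaq}\lesssim\|1_\Ga\|_{\ell^q_\om}
\lesssim\om(2N-1)\lesssim N^\al\eta(N).
\]
The second hypothesis gives the same line with $\ga$ and $\Gaq$.
\end{proof}

\begin{corollary}\label{CorRight}
{\bf Optimality of the lower embedding.}
Assertions {\rm (i)} and {\rm (ii)} of Theorem \ref{main} hold.
\end{corollary}

\begin{proof}
Assertion (i) is contained in the two preceding results. In (ii) we know that
$\eta\gtrsim h_m\ge h_\ell(1)>0$, and it remains to compare $h_m$ with $h_r$.
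Given $N$, let $n\ge0$ be such that $N\le2^n<2N$.

Any set of $2k$ indices splits into two halves, one of which has
$\|1_\Dt\|\le h_m(k)$. Hence $h_r(2k)^\rho\le h_r(k)^\rho+h_m(k)^\rho$; this
takes the place of the nested sets in \cite[Th 3.6]{GHN}. Since $h_r(1)=h_m(1)$,
we obtain
\[
h_r(N)^\rho\le h_r(2^n)^\rho\le h_m(1)^\rho+\sum_{0\le j<n}h_m(2^j)^\rho
\lesssim\sum_{1\le 2^j\le N}\eta(2^j)^\rho .
\]
If $\eta\in\SW_+$, the last sum is $\lesssim\eta(N)^\rho$ by \eqref{power},
which is (a). If $\eta$ is non-decreasing, it is at most
$(1+\log_2N)\,\eta(N)^\rho$, which is (b).

Under Property (H), removing one index from $\Ga_{n+1}$ shows that
$h_r(2^n)\lesssim h_m(2^n)$. Thus
$N^\al h_r(N)\lesssim2^{n\al}h_m(2^n)\lesssim\om(2^n)\lesssim\om(N)$, which is
(c).
\end{proof}

\section{Left Democracy and the Upper Embedding}\label{secLeft}

\begin{theorem}\label{ThLeft}
Suppose that $h_\ell(2N)\le D\,h_\ell(N)$ for all $N\in\SN$. Then every
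$x\in\SB$ satisfies $\nm{h_\ell\,c^*}\le2^\al D\,\nm{\sigma}$. Hence
$\Aaq\emb\ell^q_{k^\al h_\ell(k)}$.
\end{theorem}

\begin{proof}
At least $2t$ indices satisfy $|c_j|\ge c^*(2t)$. If $|\La|<t$, then at least
$\lceil t\rceil$ of them lie outside $\La$. By the lattice property,
$h_\ell(t)\,c^*(2t)\le\sigma(t)$, which is the first inequality in
\eqref{chain}. Since $h_\ell(2t)\le h_\ell(2\lceil t\rceil)\le D\,h_\ell(t)$, we
get
\[
2^{-\al}\nm{h_\ell\,c^*}=\nm{(h_\ell\,c^*)(2\,\cdot)}\le D\,\nm{\sigma}.
\]
The embedding follows from \eqref{dictionary}.
\end{proof}

\begin{proposition}\label{PropLeft}
{\bf Optimality of the upper embedding.}
If $\om\in\SW$ and $\Aaq\emb\ell^q_\om$, then $\om(N)\lesssim N^\al h_\ell(N)$.
\end{proposition}

\begin{proof}
If $|\Ga|=N$, then $\sigma(1_\Ga,t)$ is at most $\|1_\Ga\|$ and vanishes for
$t>N$. By \eqref{indicator} and \eqref{dictionary},
\[
\om(N)\lesssim\|1_\Ga\|_{\ell^q_\om}\lesssim\|1_\Ga\|_{\Aaq}
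\lesssim N^\al\|1_\Ga\| .
\]
Take the infimum over $\Ga$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
Wojtaszczyk \cite{Wo} showed that $h_\ell$ need not be doubling. The inequality
$h_\ell(t/2)\,c^*(t)\le\sigma(t/2)$ holds regardless, so $\Aaq$ always embeds
into the Lorentz space with weight $k^\al h_\ell(\lceil k/2\rceil)$.
\end{remark}

\section{Middle Democracy and Applications}\label{secMiddle}

To prove Theorem \ref{sharp} we start from an arbitrary approximant, instead of
a greedy one, and discard some of its terms at small cost.

\begin{lemma}\label{LemDrop}
For all $x\in\SB$ and $t>0$,
\[
\sigma(3t)^\mu\le\sigma(4t)^\mu+\big[h_m(t)\,c^*(t)\big]^\mu .
\]
\end{lemma}

\begin{proof}
Let $N=\lceil t\rceil$ and $|\La|<4t$. By the $\mu$-triangle inequality, it
suffices to find $\Dt\subset\La$ with
\[
|\La\setminus\Dt|<3t\qquad\text{and}\qquad
\Big\|\sum_{j\in\Dt}c_je_j\Big\|\le h_m(N)\,c^*_N .
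\]
If $|\La|<3t$, take $\Dt=\emptyset$. Otherwise $|\La|\ge3N-2$. At most $N-1$
coefficients exceed $c^*_N$ in modulus, so $\La$ contains $2N-1$ indices with
$|c_j|\le c^*_N$. By \eqref{hm}, some $N$ of these form a set $\Dt$ with
$\|1_\Dt\|\le h_m(N)$. This set has both properties, since $4t-N\le3t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Since $\sigma(t)\to0$ as $t\to\infty$, iterating the lemma gives
\[
\sigma(3t)^\mu\le\sum_{j=0}^\infty\big[(h_m\,c^*)(\lambda^jt)\big]^\mu,
\qquad\lambda=\tfrac43 .
\]
By \eqref{hardy}, $3^{-\al}\nm{\sigma}\lesssim\nm{h_m\,c^*}$. This proves the
embedding, and hence the sufficiency of $\om(k)\gtrsim k^\al h_m(k)$. Its
necessity is Proposition \ref{PropTest}.
\end{proof}

We can now tell for which bases $\Aaq$ is itself a Lorentz space.

\begin{corollary}\label{CorEqual}
{\bf Equality with a Lorentz space.}
There is $\om\in\SW_+$ such that $\Aaq=\ell^q_\om$, with equivalent quasi-norms,
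if and only if $h_m\approx h_\ell$. In that case $\om(k)\approx k^\al h_\ell(k)$.
\end{corollary}

\begin{proof}
If $\Aaq=\ell^q_\om$, Propositions \ref{PropTest} and \ref{PropLeft} give
$k^\al h_m(k)\lesssim\om(k)\lesssim k^\al h_\ell(k)$, and we always have
$h_\ell\le h_m$. Conversely, applying \eqref{hm} to two disjoint sets shows that
$h_\ell(2N)^\rho\le2h_m(N)^\rho$. So if $h_m\approx h_\ell$, then $h_\ell$ is
doubling and $k^\al h_\ell(k)$ belongs to $\SW_+$. Theorems \ref{sharp} and
\ref{ThLeft} give the two embeddings.
\end{proof}

\begin{example}
{\bf Bounded mean oscillation.} For $0<p<\infty$, let $\SB$ be the completion
of the finitely supported sequences, indexed by the dyadic intervals of
$\mathbb R$, under
\[
\|s\|=\sup_I\Big(\frac1{|I|}\sum_{J\subset I}|s_J|^p\,|J|\Big)^{1/p}.
\]
The canonical basis is normalized and has the lattice property, and
\eqref{rho} holds with $\rho=\min\{p,1\}$. The $2^n-1$ dyadic subintervals of
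$[0,1)$ of length greater than $2^{-n}$ show that
$h_r(N)\gtrsim(\log(N+1))^{1/p}$.

On the other hand, $h_m\le2^{1/p}$. Indeed, a family $\Ga$ of $2N-1$ dyadic
intervals is a forest under inclusion. In a finite forest there are fewer
vertices with two or more children than there are leaves. Hence we can choose a
set $\Dt$ of $N$ intervals, each having at most one child in $\Ga$. Removing
from each $J\in\Dt$ its child, if any, leaves pairwise disjoint sets of measure
at least $|J|/2$. Therefore $\sum_{J\in\Dt,\,J\subset I}|J|\le2|I|$ for every
$I$, as claimed.

Corollary \ref{CorEqual} now gives $\Aaq=\ell^q_{k^\al}=\ell^{1/\al,q}$. This
recovers a result of Rochberg and Taibleson \cite{RT}; see
\cite[Example 5.6]{GHN}. Taking $p\le1$ and $\eta=1$, we also see that the
exponent $1/\rho$ in Theorem \ref{main}\,(ii)(b) cannot be lowered.
\end{example}

\end{document}
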